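# SMALL-WORLD MCMC WITHOUT SMOOTHNESS: SHARP SPECTRAL GAPS FOR MULTI-MODAL DISTRIBUTIONS

Claude

*Autonomous unpublished manuscript*

We determine when, and how fast, a Metropolis–Hastings chain with a "small-world" proposal converges to a mixture of log-concave distributions on $\mathbf R^n$. The modes may be arbitrary in number, weight and shape. The spectral gap is at most the minimal acceptance rate, and at least an explicit multiple of it whose order is optimal. For a Cauchy proposal wide enough to reach all modes, the two agree up to a factor depending only on $n$. As the modes move apart, we find the exact asymptotics of the gap and show that small-world proposals are minimax among all proposals, including the constant. We also show that the gap can vanish under the hypotheses of Guan and Krone. For finite mixtures the error nevertheless decays like $\exp(-ct^{1/n})$, and this exponent is best possible.

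**1. Introduction and main results.** A Markov chain that makes only short moves has trouble crossing the valleys of a multi-modal distribution. Guan and Krone [7] analyzed a simple remedy, which is to propose a long jump now and then. Their main theorem concerns targets made of smooth log-concave pieces on a convex partition. It asserts that the local chain has an exponentially small spectral gap, while the gap of the "small-world" chain is only polynomially small. Their lower bound involves the volumes of the modes and the ratios of their heights. It leaves the degree of the polynomial unspecified and has no matching upper bound. Guan and Stephens [8] later used tempering to reduce the dependence on the volumes.

In this paper we replace the rapid mixing half of that theorem by a necessary and sufficient condition with sharp bounds. We drop the smoothness assumption, the partition, and all dependence on the number and weights of the modes. What remains is the smallest probability with which the chain accepts a move.

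This probability must be positive for geometric ergodicity [21]. For super-exponential tails, positivity is also sufficient, but this gives no rate [10]. Andrieu, Lee, Power and Wang [1] bounded the gap of Gaussian random-walk Metropolis in terms of its fourth power and the isoperimetric constant of the target; see [15, 19] for extensions. For distant modes that isoperimetric constant is exponentially small or zero. Qin's recent bounds for mixtures [20] are likewise exponential in the separation of neighboring modes. Our bound is linear in the acceptance rate and has the optimal power of the separation.

1.1. *Metropolis–Hastings chains and acceptance rates.* Let $\pi$ be a probability density on $\mathbf R^n$, and put $H=\operatorname{ess\,sup}\pi$. A smaller state space $\Omega$ is handled by setting $\pi=0$ off $\Omega$. A *proposal* is a probability density $g$ with $g(z)=g(-z)$. From $x$, the chain $P_g$ proposes $y$ with density $g(y-x)$ and accepts it with probability $\alpha(x,y)=\min(1,\pi(y)/\pi(x))$. For integrable $q\ge0$, define

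$$a_q(x)=\int q(y-x)\alpha(x,y)\,dy,\qquad a(q)=\operatorname*{ess\,inf}_{x\sim\pi}a_q(x).$$

We call $a(g)$ the *minimal acceptance rate*. Since $\alpha(x,y)\le\pi(y)/\pi(x)$,

$$a(q)\le \|q\|_\infty/H.\tag{1}$$

Write $\omega_n$ for the volume of the unit ball. The *local proposal* $k$ is uniform on the ball of radius $\delta$. The Cauchy proposal with half width $b$ is $h_b(z)=\kappa_nb(b^2+|z|^2)^{-(n+1)/2}$, where $\kappa_n$ is the normalizing constant. As in [7], the *small-world proposal* is

$$g=(1-s)k+sh_b,\qquad 0<s\le1.\tag{2}$$

1.2. *Spectral gap and quadratic forms.* Norms and inner products are those of $L^2(\pi)$ unless indicated. As in [7], $\mathbf{Gap}(P)$ is one minus the norm of $P$ on functions of mean zero. Equivalently, it is the infimum of $\langle f,(I-\sigma P)f\rangle/\|f\|^2$ over real $f\ne0$ of mean zero and signs $\sigma=\pm1$. Given $f$ and $\sigma$, put

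$$\Gamma(x)=\int g(y-x)\alpha(x,y)\,(f(x)-\sigma f(y))^2\,dy,$$

$$\mathcal E(f)=\frac12\int\Gamma\,d\pi=\frac12\iint g(y-x)\min(\pi(x),\pi(y))\,(f(x)-\sigma f(y))^2\,dx\,dy.$$

By reversibility,

$$\mathcal E(f)\le\langle f,(I-\sigma P_g)f\rangle,\tag{3}$$

with equality when $\sigma=1$. The next two facts are standard; see [21] and [4].

LEMMA 1.1. (i) *For every proposal, $\mathbf{Gap}(P_g)\le a(g)$.* (ii) *For the proposal* (2), $I+P_g\ge sI$.

PROOF. For (i), take $A\subset\{a_g<a(g)+\eta\}$ with $0<\pi(A)<\eta<1$. The test function $1_A-\pi(A)$ gives $\mathbf{Gap}(P_g)\le(a(g)+\eta)/(1-\eta)$. Let $\eta\to0$.

For (ii), put $f_u=f1_{\{\pi>u\}}$. Discarding the rejections gives

$$\langle f,P_{h_b}f\rangle\ge\int_0^\infty\!\!\iint h_b(y-x)f_u(x)f_u(y)\,dx\,dy\,du\ge0,$$

because the Fourier transform $e^{-b|\xi|}$ of $h_b$ is positive. Now use $P_g=(1-s)P_k+sP_{h_b}$ and $P_k\ge-I$. □

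1.3. *Definitions and main results.* Our targets are the finite or countable mixtures

$$\pi=\sum_iw_i\pi_i,\qquad w_i>0,\quad\sum_iw_i=1,\tag{4}$$

of log-concave probability densities $\pi_i$, the *modes*. Their supports may overlap. Let $\beta_i$ be the barycenter of $\pi_i$. We assume that

$$d=\sup_{i,j}|\beta_i-\beta_j|,\qquad M=\sup_i\int|x-\beta_i|\,\pi_i(x)\,dx$$

are finite. Constants $c_n,C_n$ are positive and depend only on $n$. Our main result is the following.

THEOREM 1.2. *Let $\pi$ be any mixture* (4), *let $D\ge d+4M$, and let $g$ be the small-world proposal* (2) *with $\delta\le b\le D$. Then*

$$c_n\,s\,\frac bD\Big(\frac\delta D\Big)^n a(g)\le\mathbf{Gap}(P_g)\le a(g).\tag{5}$$

*For the pure Cauchy proposal $h_D$ there is an absolute constant $c>0$ such that*

$$c\,2^{-n/2}a(h_D)\le\mathbf{Gap}(P_{h_D})\le a(h_D).\tag{6}$$

In fixed dimension, (6) gives the order of the gap for every target. By (5), as long as $D/\delta$ and $1/s$ grow polynomially in the complexity of the target, *the small-world chain is rapidly mixing if and only if $1/a(g)$ grows at most polynomially.* Section 4.1 shows that the lower bound in (5) is attained up to the value of $c_n$.

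Theorem 1.2 follows from a bound for arbitrary proposals, in which the cost of moving between modes and the cost of moving within them are added rather than multiplied. Put

$$g_D=\operatorname*{ess\,inf}_{|z|\le D}g(z),\qquad p_D=\inf_{i,j}\,(\pi_i\otimes\pi_j)\{(x,y):|x-y|\le D\}.$$

Markov's inequality gives $p_D\ge1-2M/(D-d)$ for $D>d$.

THEOREM 1.3. *Let $\pi$ be any mixture* (4) *and $g$ any proposal. Suppose that $0\le q\le g$ and $a,r>0$ satisfy*

$$a(q)\ge a,\qquad\int\big(q(z)-2q(z+v)\big)^+dz\le\frac a2\quad\text{for }|v|\le r.\tag{7}$$

*Then, for every $D$ with $g_D>0$ and $p_D>0$,*

$$\frac1{\sqrt{\mathbf{Gap}(P_g)}}\le\frac1{\sqrt{p_D}}\left(\sqrt{\frac H{g_D}}+\frac{140\,(1+M/r)}{\sqrt a}\right).\tag{8}$$

Translation is continuous in $L^1$, so a suitable $r$ exists whenever $a(q)>0$. Hence, for any bounded proposal that is bounded away from zero on compact sets, the gap is positive exactly when $a(g)>0$.

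Next we let the modes move apart. Fix $k$ and $\varepsilon>0$. Let $a_0>0$ be the minimal acceptance rate of $k$ for the uniform distribution on a ball of radius $\varepsilon$, and put $H_0=1/(2\omega_n\varepsilon^n)$. Fix $M_0\ge\varepsilon$ and $0<a_1\le a_0$. Let $\mathcal C_L$ be the class of mixtures with $d\le L$, $M\le M_0$, $H\le H_0$ and $a(k)\ge a_1$.

THEOREM 1.4. (a) *Let $P_Q$ be the Metropolis–Hastings chain with an arbitrary proposal kernel $Q(x,dy)$ that does not depend on the target. As $L\to\infty$,*

$$\sup_Q\,\inf_{\pi\in\mathcal C_L}\mathbf{Gap}(P_Q)=\frac{1+o(1)}{H_0\,\omega_nL^n}.$$

*This value is achieved by a mixture of $k$ and the uniform proposal on a large ball.*

(b) *Fix weights $w_i$, distinct points $z_i$ and log-concave densities $\pi_i$, for $1\le i\le m$ with $m\ge2$. Suppose that $a(k)>0$ for each target $\pi_i$. Consider the target $\sum_iw_i\pi_i(x-Lz_i)$ and the proposal* (2) *with $b=L$ and fixed $s\in(0,1)$. Then $L^n\,\mathbf{Gap}(P_g)\to s\lambda$ as $L\to\infty$, where*

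$$\lambda=\min\Big\{\sum_{i<j}F_{ij}(u_i-u_j)^2:\ \sum_iw_iu_i=0,\ \sum_iw_iu_i^2=1\Big\}>0,$$

$$F_{ij}=h_1(z_i-z_j)\iint\min\big(w_i\pi_i(x),w_j\pi_j(y)\big)\,dx\,dy.$$

Finally, we describe what happens when nothing is assumed about acceptance. Let $\Delta(t)$ be the supremum of $\|\mu_0P_g^t-\pi\|_{\rm tv}$ over initial distributions $\mu_0\le2\pi$.

THEOREM 1.5. (a) *On a convex set in $\mathbf R^3$ there is a target with two smooth log-concave pieces, in the sense of* [7], *for which $\mathbf{Gap}(P_g)=0$ for every proposal $g$.*

(b) *For every finite mixture* (4) *and every proposal* (2), *there are $c,C>0$ with $\Delta(t)\le C\exp(-ct^{1/n})$ for all $t$.*

(c) *For every $n\ge2$ and $\eta>0$ there is a log-concave target for which every proposal* (2) *has $\Delta(t)\ge\exp(-t^{1/n+\eta})$ for all large $t$.*

Part (a) shows that Theorem 1.3 of [7] needs a further hypothesis. The proof of Lemma 3.3 there treats $\delta$-balls as lying inside the convex piece, which fails near its boundary. Theorem 1.2 identifies the exact hypothesis required.

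Section 2 contains the decomposition theorem, and Section 3 bounds the variance within modes. Theorems 1.2–1.4 are proved in Section 4, and Theorem 1.5 in Section 5. Section 6 discusses the choice of proposal.

**2. An additive decomposition theorem.** For $f\in L^2(\pi)$, write $\bar f_i=\int f\,d\pi_i$, and let

$$W(f)=\sum_iw_i\operatorname{Var}_{\pi_i}(f)$$

be the variance within modes. Then $\|f\|^2=W(f)+\sum_iw_i\bar f_i^{\,2}$.

THEOREM 2.1 (Decomposition theorem). *For real $f$ of mean zero and either sign $\sigma$,*

$$\|f\|\le p_D^{-1/2}\Big(\sqrt{H\mathcal E(f)/g_D}+2\sqrt{W(f)}\Big).$$

PROOF. Draw an index $I$ with law $(w_i)$, and then $X$ from $\pi_I$. Let $(J,Y)$ be an independent copy of $(I,X)$, and let $N=\{|X-Y|\le D\}$. We take $L^2$ norms on the event $N$ in the identity

$$\bar f_I-\sigma\bar f_J=\big[f(X)-\sigma f(Y)\big]-\big[(f(X)-\bar f_I)-\sigma(f(Y)-\bar f_J)\big].$$

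Given $I$ and $J$, the event $N$ has probability at least $p_D$. Since $\sum_iw_i\bar f_i=0$, the squared norm of the left side is at least $2p_D\sum_iw_i\bar f_i^{\,2}$.

For almost all $x,y$ with $|x-y|\le D$,

$$\pi(x)\pi(y)\le\frac H{g_D}\,g(y-x)\min(\pi(x),\pi(y)).$$

Thus the first bracket has squared norm at most $2H\mathcal E(f)/g_D$. The second bracket is the difference of two independent centered variables, so its squared norm is at most $2W(f)$. The triangle inequality gives

$$\Big(\sum_iw_i\bar f_i^{\,2}\Big)^{1/2}\le p_D^{-1/2}\Big(\sqrt{H\mathcal E(f)/g_D}+\sqrt{W(f)}\Big).$$

Add $\sqrt{W(f)}$ to bound $\|f\|$. □

The decomposition theorems of [17] and [7], and their versions for mixtures [6, 20], multiply a local gap by a global one. Jerrum, Son, Tetali and Vigoda [11] avoid the product when the probability of leaving a piece is uniformly small. That condition can fail here, since a point far out in a tail may accept many long jumps. We use instead the minorization familiar from the independence sampler [14], which keeps only a part of the flow between modes.

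**3. Lower bound within modes.** As in [7], we start from the isoperimetric inequality of Kannan, Lovász and Simonovits [12]. The log-concave form below is given in [16] and quoted as Theorem 3.2 of [7].

THEOREM 3.1 (Kannan, Lovász and Simonovits). *Let $\nu$ be a log-concave probability measure on $\mathbf R^n$ whose mean distance from its barycenter is at most $M$. For every measurable partition $K_1,K_2,B$ of $\mathbf R^n$,*

$$\nu(B)\ge\frac{\ln2}M\operatorname{dist}(K_1,K_2)\,\nu(K_1)\nu(K_2).$$

The usual next step is to bound the conductance and apply Cheeger's inequality, which squares the acceptance rate. To avoid that loss we work with a pointwise inequality, of the kind Hajłasz [9] used to define Sobolev spaces.

LEMMA 3.2. *Let $\nu$ be as in Theorem* 3.1. *Suppose that $f,G\in L^2(\nu)$, $G\ge0$, and*

$$|f(x)-f(x')|\le G(x)+G(x')\tag{9}$$

*for all $x,x'$ in a set of full measure with $|x-x'|\le r$. Then*

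$$\operatorname{Var}_\nu(f)^{1/2}\le24\,(1+M/r)\,\|G\|_{L^2(\nu)}.$$

PROOF. We work in the given set of full measure and may assume that $0$ is a median of $f$. For $t>0$, put

$$K_1=\{f+G<t\},\qquad K_2=\{f-G>t\},\qquad B_t=\{|f-t|\le G\}.$$

By (9), $\operatorname{dist}(K_1,K_2)\ge r$. Also $\nu(K_1)\ge\frac12-\nu(B_t)$ and $\nu(f>t)\le\nu(K_2)+\nu(B_t)$.

If $\nu(B_t)\le\frac14$, Theorem 3.1 gives $\nu(K_2)\le(6M/r)\nu(B_t)$. Otherwise $\nu(f>t)\le\frac12\le2\nu(B_t)$. In both cases,

$$\nu(f>t)\le K\nu(B_t),\qquad K=2+6M/r.$$

In the same way, $\nu(f<t)\le K\nu(B_t)$ for $t<0$. Multiply by $2|t|$ and integrate to obtain

$$\int f^2\,d\nu\le K\int\!\!\int_{f-G}^{f+G}2|t|\,dt\,d\nu\le4K\int G\,(|f|+G)\,d\nu.$$

By Cauchy–Schwarz, $\|f\|^2\le4K\|G\|(\|f\|+\|G\|)$ in $L^2(\nu)$. Hence $\|f\|\le(4K+1)\|G\|\le24(1+M/r)\|G\|$. □

The next lemma supplies (9). It rests on the observation that a lower point accepts every destination at least as readily as a higher one. The same comparison underlies the close-coupling estimate for Metropolis chains in [1].

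LEMMA 3.3. *Let $0\le q\le g$ and $\pi(x')\ge\pi(x)>0$. Put*

$$\tau=\frac12\Big(a_q(x')-\int\big(q(z)-2q(z+x'-x)\big)^+dz\Big).$$

*If $\tau>0$, then $|f(x)-f(x')|\le\tau^{-1/2}\big(\sqrt{\Gamma(x)}+\sqrt{\Gamma(x')}\big)$.*

PROOF. Let $\rho(y)=\min\{q(y-x'),q(y-x)\}\,\alpha(x',y)$. Since $\alpha(x',y)\le\alpha(x,y)$, this function lies below the densities of accepted moves from both $x$ and $x'$. The inequality $\min(u,v)\ge\frac12\big(u-(u-2v)^+\big)$, valid for $u,v\ge0$, gives $\int\rho\ge\tau$. Now take norms in $L^2(\rho(y)\,dy)$ in

$$f(x)-f(x')=(f(x)-\sigma f(y))-(f(x')-\sigma f(y)).\qquad\square$$

THEOREM 3.4. *Under condition* (7), *for either sign $\sigma$,*

$$\sqrt{W(f)}\le70\,(1+M/r)\sqrt{\mathcal E(f)/a}.$$

PROOF. The set $\{\pi>0,\ a_q\ge a\}$ has full measure for every $\pi_i$. For two of its points at distance at most $r$, Lemma 3.3 applies with $\tau\ge a/4$. Thus (9) holds with $G=2\sqrt{\Gamma/a}$. Apply Lemma 3.2 to each $\pi_i$ and sum:

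$$W(f)\le24^2(1+M/r)^2\,\frac4a\int\Gamma\,d\pi=8\cdot24^2(1+M/r)^2\,\frac{\mathcal E(f)}a.\qquad\square$$

Note that $a$ and $\Gamma$ belong to the chain for the whole mixture. We never restrict the chain to a mode, so no condition on the boundaries of the modes is needed.

We shall use two instances of (7).

*Cauchy proposals.* Since $|\nabla\ln h_b|\le(n+1)/(2b)$, the integral in (7) vanishes for every multiple $q$ of $h_b$ when

$$r=b/(n+1).\tag{10}$$

*Local proposals.* The fraction of a $\delta$-ball not covered by its translate by $v$ is at most $|v|\omega_{n-1}/(\delta\omega_n)\le|v|\sqrt n/\delta$. Hence, if $a(k)\ge a_1>0$ and $s<1$, then (7) holds with

$$q=(1-s)k,\qquad a=(1-s)a_1,\qquad r=a_1\delta/(2\sqrt n).\tag{11}$$

REMARK 1. For $q=g=N(0,\delta^2I)$ and $a=a(g)$, the Gaussian tail bound gives (7) with $r=\delta/\sqrt{8\ln(2/a)}$. For a single mode, Theorem 3.4 then yields

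$$\mathbf{Gap}(P_g)\ge\frac{c\,a}{1+(M/\delta)^2\ln(2/a)}$$

with $c$ absolute. The argument of [1] gives $a^4$ in place of $a/\ln(2/a)$.

REMARK 2. Log-concavity enters Theorem 1.3 only through Theorem 3.1. By the recent proofs of the Kannan–Lovász–Simonovits conjecture [3, 5], the $M$ in $1+M/r$ may be replaced by an absolute constant times the largest standard deviation of a mode in any direction. None of our theorems depends on this.

**4. Proof of the main theorem.**

4.1. *A two-ball example.* We begin with the example that limits every proposal. Let $B_v$ be the ball of radius $\varepsilon$ about $v$. For $|v|>2\varepsilon$, let $\pi^v$ be uniform on $B_0\cup B_v$; its height is $H_0=1/(2\omega_n\varepsilon^n)$. A move from $B_0$ to $B_v$ must first be proposed. For any proposal kernel $Q$, the test function $1_{B_0}-1_{B_v}$ therefore gives

$$\mathbf{Gap}(P_Q)\le\psi(v):=\frac2{\omega_n\varepsilon^n}\int_{B_0}Q(x,B_v)\,dx.\tag{12}$$

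By Fubini's theorem,

$$\int_{\mathbf R^n}\psi(v)\,dv=2\omega_n\varepsilon^n=1/H_0.\tag{13}$$

Now take the proposal (2), with $s\le\frac12$, $2\varepsilon\le\delta\le D/4$ and $|v|=D-4\varepsilon$. Then $D\ge d+4M$, and the two balls are at least $D/4$ apart, so local moves cannot cross. By (12),

$$\mathbf{Gap}(P_g)\le2s\,\omega_n\varepsilon^n\sup_{|z|\ge D/4}h_b(z)\le C_n\,s\,\frac bD\Big(\frac\varepsilon D\Big)^n.$$

On the other hand, $a(g)\ge\frac12(\varepsilon/\delta)^n$. Thus the lower bound in (5) has the correct order in $s$, $b$, $\delta$, $D$ and $a(g)$ simultaneously.

4.2. *The general case.*

PROOF OF THEOREM 1.3. Insert Theorem 3.4 into Theorem 2.1 and use (3) for both signs. □

PROOF OF THEOREM 1.2. The upper bounds are Lemma 1.1(i). For $b\le D$, the formula for the Cauchy density gives

$$(b/D)\,h_D\le h_b\le(D/b)^nh_D.$$

On the $\delta$-ball, $h_D\ge\kappa_n2^{-(n+1)/2}D^{-n}$, so $k\le C_n(D/\delta)^nh_D$. Since $\delta\le b$, it follows that $g\le C_n(D/\delta)^nh_D$, and hence

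$$a(h_D)\ge c_n(\delta/D)^na(g).\tag{14}$$

We may assume that $a(h_D)>0$. Apply Theorem 1.3 with $q=s(b/D)h_D$, $a=a(q)$ and $r=D/(n+1)$, as allowed by (10). Here $p_D\ge\frac12$ and $M/r\le(n+1)/4$. Moreover, $g_D\ge2^{-(n+1)/2}q(0)$, while $H\le q(0)/a$ by (1). Therefore

$$\mathbf{Gap}(P_g)^{-1/2}\le\sqrt2\,\big(2^{(n+1)/4}+35(n+5)\big)\,a^{-1/2},$$

which gives

$$\mathbf{Gap}(P_g)\ge c\,2^{-n/2}s\,(b/D)\,a(h_D)$$

with $c$ absolute. For $s=1$ and $b=D$ this is (6). Together with (14) it gives (5). □

REMARK 3. Consider the targets of [7], whose log-density is $\alpha$-Lipschitz on each convex piece. Suppose that at least a fraction $\theta$ of every $\delta$-ball centered in a piece lies in that piece. Then $a(k)\ge\theta e^{-\alpha\delta}$. With $\delta=1/\alpha\le b=D$, (5) becomes

$$\mathbf{Gap}(P_g)\ge c_n\,s(1-s)\,\theta\,(\alpha D)^{-n},$$

whatever the number and relative heights of the pieces. For bounded $\Omega$, [7] uses long jumps that are uniform on $\Omega$. That case is immediate: $P_g(x,dy)\ge s\,\pi(dy)/(H\operatorname{vol}\Omega)$, so the gap is at least $s/(H\operatorname{vol}\Omega)$, and $H\le k(0)/a(k)$ by (1).

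4.3. *Distant modes.*

PROOF OF THEOREM 1.4(a). For $2\varepsilon<|v|\le L$, the target $\pi^v$ belongs to $\mathcal C_L$. Averaging (12) over this annulus and using (13), we get

$$\inf_{\pi\in\mathcal C_L}\mathbf{Gap}(P_Q)\le\frac1{H_0\,\omega_n(L^n-(2\varepsilon)^n)}.$$

For the converse, put $\eta=\sqrt{M_0/L}$ and $D=(1+\eta)L$. Let $g$ be the mixture of $k$, with weight $\eta$, and the uniform density on the ball of radius $D$. Then $p_D\ge1-2\eta$ and $g_D\ge(1-\eta)/(\omega_nD^n)$. By (8) and (11), uniformly on $\mathcal C_L$,

$$\mathbf{Gap}(P_g)^{-1/2}\le(1+o(1))(H_0\,\omega_nL^n)^{1/2}+O(L^{1/4}).$$

The last term is negligible for every $n\ge1$. □

PROOF OF THEOREM 1.4(b). Put $\rho_i(x)=w_i\pi_i(x-Lz_i)$, so that the target is $\pi=\sum_i\rho_i$. Log-concave densities are bounded by $Ce^{-c|x|}$. Since a minimum is at most the geometric mean, the integrals defining $F_{ij}$ are finite. They are also positive, so $\lambda>0$. By Lemma 1.1(ii), the sign $\sigma=-1$ plays no role for large $L$, and we take $\sigma=1$.

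*Upper bound.* Let $(u_i)$ be a minimizer in the definition of $\lambda$. Let $U_i$ be the ball about $Lz_i$ of radius $\frac L4\min_{j\ne l}|z_j-z_l|$, and put $f=\sum_iu_i1_{U_i}$. Write $\pi=\pi'+e$ with $\pi'=\sum_i\rho_i1_{U_i}$. Then $e\ge0$ has exponentially small integral, and $\operatorname{Var}_\pi f\to1$. Moreover,

$$\min(\pi(x),\pi(y))\le\min(\pi'(x),\pi'(y))+e(x)+e(y).$$

For large $L$, local moves do not connect different balls $U_i$. After a translation of variables,

$$L^n\mathcal E(f)\le s\sum_{i<j}(u_i-u_j)^2\iint h_1\Big(z_i-z_j+\frac{x-y}L\Big)\min\big(w_i\pi_i(x),w_j\pi_j(y)\big)\,dx\,dy+o(1).$$

The right side tends to $s\lambda$ by dominated convergence.

*Lower bound.* A minimum of sums is at least the sum of the minima. Hence the rate $a(k)$ of the mixture is at least the smallest of the rates of its modes. By (11) and Theorem 3.4, $W(f)\le C\mathcal E(f)$ with $C$ independent of $L$.

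Fix a large $R$. For $i<j$, let $\mu_{ij}$ be the measure with density $g(x-y)\min(\rho_i(x),\rho_j(y))$ on the set $\{|x-Lz_i|\le R,\ |y-Lz_j|\le R\}$. For large $L$, these sets and their transposes are disjoint, so

$$\sum_{i<j}\int(f(x)-f(y))^2\,d\mu_{ij}\le\mathcal E(f).$$

On these sets $g\le\kappa_nL^{-n}$. The marginals of $\mu_{ij}$ are therefore at most $C_RL^{-n}\rho_i$ and $C_RL^{-n}\rho_j$. Write $|\mu_{ij}|$ for the total mass. The triangle inequality gives, uniformly in $f$,

$$\Big(\sum_{i<j}|\mu_{ij}|(\bar f_i-\bar f_j)^2\Big)^{1/2}\le\sqrt{\mathcal E(f)}+C_R'L^{-n/2}\sqrt{W(f)}\le(1+o(1))\sqrt{\mathcal E(f)}.$$

Now $L^n|\mu_{ij}|\to sF_{ij}^R$, where $F^R_{ij}$ is $F_{ij}$ with the integral restricted to $|x|,|y|\le R$. Define $\lambda^R$ from $F^R$ as $\lambda$ was defined from $F$. For $f$ of mean zero,

$$\|f\|^2=W(f)+\sum_iw_i\bar f_i^{\,2}\le\Big(C+(1+o(1))\frac{L^n}{s\lambda^R}\Big)\mathcal E(f).$$

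Thus $\liminf L^n\,\mathbf{Gap}(P_g)\ge s\lambda^R$, and $\lambda^R\to\lambda$ as $R\to\infty$. □

Asymptotic formulas for the gap of metastable chains were obtained in [18] under different hypotheses, with local proposals as the main example.

**5. Targets without a spectral gap.** A convex set can have edges that become sharper and sharper at infinity, and a chain started near such an edge rejects almost every move. Log-concavity limits how fast this can happen, which leads to the rate in Theorem 1.5. In this section $c$ and $C$ may depend on the target and the proposal.

PROOF OF THEOREM 1.5(a). The set

$$\Omega=\{x\in\mathbf R^3:\ x_1>0,\ x_2^2/x_1+|x_3|<1\}$$

is convex. Split it along the plane $x_1=10$. On the two pieces, take densities proportional to $e^{-|x_1-5|}$ and $e^{-|x_1-15|}$, with equal weights. Both are integrable and log-concave, and have Lipschitz logarithms on their pieces.

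The points $x^R=(R^2,R,0)$ lie on $\partial\Omega$. If $z_3\ne0$, then $x^R+z\notin\Omega$ for large $R$, because $(R+z_2)^2/(R^2+z_1)\to1$. By dominated convergence, $\phi(x)=\int_\Omega g(y-x)\,dy$ tends to zero along $x^R$. The function $\phi$ is continuous, $a_g\le\phi$ on $\Omega$, and every neighborhood of $x^R$ has positive $\pi$-measure. Hence $a(g)=0$, and Lemma 1.1(i) applies. □

PROOF OF THEOREM 1.5(b). Put $A(x)=(1+|x|)^{n-1}$. We first show that

$$a_{h_b}(x)\ge c/A(x)\qquad\text{whenever }\pi(x)>0.\tag{15}$$

Let $m$ be the number of modes, and choose $i$ with $w_i\pi_i(x)\ge\pi(x)/m$. The density $\pi_i$ is bounded above, and it is bounded away from zero on some fixed ball $B$, with center $u$ and radius $\rho$. By log-concavity, $\pi_i\ge c\,\pi_i(x)$ on the convex hull of $x$ and $B$. Thus $\alpha(x,\cdot)\ge c/m$ on that hull.

If $|x-u|<\rho$, the hull contains $B$. Otherwise it contains a cone with apex $x$, height $\rho$ and base radius $\rho^2/|x-u|$. In either case it contains a set of volume at least $c/A(x)$ within distance $2\rho$ of $x$. This proves (15).

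Take $\sigma=1$, $q=sh_b$ and $r=b/(n+1)$. By (10), (15) and Lemma 3.3, inequality (9) holds with $G=C\sqrt{A\Gamma}$; here we use that $A(x')\le CA(x)$ for $|x-x'|\le r$. Lemma 3.2 and Theorem 2.1 now give, for bounded $f$ of mean zero,

$$\|f\|^2\le C\int A\,\Gamma\,d\pi.$$

If $|f|\le1$, then $\Gamma\le4$. Split the integral at $|x|=R\ge1$ and use the exponential tails of $\pi$ to get

$$\|f\|^2\le CR^{n-1}\mathcal E(f)+Ce^{-cR}.\tag{16}$$

This is a weak Poincaré inequality, and we finish in the standard way [2, 22]. Write $\mu_0=(1+f_0)\pi$ with $|f_0|\le1$, and put $f_t=P_g^tf_0$. Each $f_t$ has mean zero and $|f_t|\le1$. By Lemma 1.1(ii) and (16),

$$\|f_t\|^2-\|f_{t+1}\|^2=\langle f_t,(I+P_g)(I-P_g)f_t\rangle\ge s\,\mathcal E(f_t)\ge\frac c{R^{n-1}}\big(\|f_t\|^2-Ce^{-cR}\big).$$

Iterating gives $\|f_t\|^2\le\exp(-ct/R^{n-1})+Ce^{-cR}$. Take $R=t^{1/n}$ and use $\|\mu_0P_g^t-\pi\|_{\rm tv}\le\frac12\|f_t\|$. □

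PROOF OF THEOREM 1.5(c). Fix $\gamma\in(0,1)$ so that $\zeta=1/(1+\gamma(n-1))<1/n+\eta$. Write $x=(x_1,x')$. On $\{x_1>0,\ |x'|<1\}$, let $\pi\propto e^{-V}$, where

$$V(x)=x_1-x_1^\gamma(1-|x'|)^{1-\gamma}.$$

The function $u^\gamma v^{1-\gamma}$ is concave and increasing in $v$, so $V$ is convex. For large $R$, put

$$S=\{R<x_1<R+1,\ |x'|<R^{-\gamma}\}.$$

On $S$ we have $0\le V(x)-(x_1-x_1^\gamma)\le2$. Consequently $e^{-2R}\le\pi(S)\le e^{-R/2}$.

Let $x\in S$, and let $y$ be in the support of $\pi$ with $y_1\ge R/2$. We have $(1-|y'|)^{1-\gamma}\le1-(1-\gamma)|y'|$, and $u-u^\gamma$ is $1$-Lipschitz on $[1,\infty)$. Hence

$$V(y)-V(x)\ge cR^\gamma|y'|-|y_1-x_1|-2.$$

Integrating over $y'$ gives

$$\int\alpha(x,y)\,dy'\le C(1+|y_1-x_1|)^{n-1}R^{-\gamma(n-1)}.$$

Since $g(z)\le C(1+|z|)^{-n-1}$, such points $y$ contribute at most $CR^{-\gamma(n-1)}$ to $a_g(x)$. The part of the support with $y_1<R/2$ has volume at most $CR$ and lies at distance at least $R/2$, so it contributes at most $CR^{-n}$. Thus $a_g\le CR^{-\gamma(n-1)}$ on $S$.

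Take $R=Kt^\zeta$, with $K$ a large constant. For large $t$, a chain started in $S$ stays put for $t$ steps with probability at least

$$\exp\big(-2CtR^{-\gamma(n-1)}\big)\ge e^{-R/4}.$$

The distribution $\mu_0=(1+1_S-\pi(S))\pi$ satisfies $\mu_0\le2\pi$, and

$$\mu_0P_g^t(S)-\pi(S)=\int_SP_g^t(x,S)\,\pi(dx)-\pi(S)^2\ge\pi(S)\big(e^{-R/4}-e^{-R/2}\big)\ge e^{-3R}.$$

Since $\zeta<1/n+\eta$, the claim follows. □

**6. Choosing the proposal.** The lower bound of [7] is largest at $s=1/3$. By Theorem 1.4(b), the true gap for distant modes is asymptotically proportional to $s$, and the minimax proposal of Theorem 1.4(a) has $s\to1$. Only a vanishing fraction of local moves is needed.

The "curse of dimensionality" noted in [7] cannot be removed by any fixed proposal. By Theorem 1.4(a), the worst-case relaxation time is asymptotically at least $H_0\omega_nL^n=\frac12(L/\varepsilon)^n$. To do better, a method must adapt to the target or exploit further structure, as tempering does for mixtures of translates [6].

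Finally, the distance between the modes need not be known. Take $s=\frac12$ and a long-range density proportional to

$$(\delta+|z|)^{-n}\ln^{-2}(2+|z|/\delta).$$

Up to the logarithm, this is the distance law of Kleinberg's navigable networks [13]. By (8) and (11), this single proposal has gap at least of order $L^{-n}\ln^{-2}L$ on $\mathcal C_L$ for all large $L$. Some loss is unavoidable. Summing (12) over dyadic annuli and using (13) shows that every fixed kernel $Q$ satisfies

$$\sum_{j\ge1}2^{jn}\inf_{\pi\in\mathcal C_{2^j}}\mathbf{Gap}(P_Q)<\infty.$$

In particular, $\ln^{-2}L$ cannot be replaced by $\ln^{-1}L$.
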